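\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\kk}{{\bf k}}
\newcommand{\p}{{\bf p}}

\begin{document}

\title{Orders of ring diagrams and existence of solutions\\ in self-consistent GW theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Hedin's GW approximation is the standard Green's function method of electronic structure theory. It screens the Coulomb interaction by the sum of all ring diagrams built from the unknown Green's function. To our knowledge, solutions in the continuum have been constructed only for frozen screening and weak coupling. We prove that the fully self-consistent equations at zero temperature have a solution with positive spectral measure and prescribed particle number, at the physical coupling and without a gap assumption. The result covers arbitrary nuclei in a periodic cell, the infinite electron gas at every density, and all neutral atoms and positive atomic ions in $\R^3$. The proof assigns a pseudo-differential order to each term and shows that one iteration step maps a fixed set of Green's functions, whose density matrices have order $-4$, into itself.
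\end{abstract}

\section{Introduction}

The GW approximation \cite{Hedin} is the most widely used many-body method for electron addition and removal energies. Its fully self-consistent form is conserving in the sense of \cite{Baym}. It has been solved numerically for the electron gas \cite{HvB}, for atoms and molecules \cite{SDL}, and for solids \cite{KSK}.

Much less is known about the equations themselves. Canc\`es, Gontier and Stoltz \cite{CGS} formulated them rigorously for finite systems. They proved existence and uniqueness, in a perturbative regime, for the GW$_0$ variant in which the screening is frozen. A non-perturbative existence theorem is available for a different self-consistent scheme, dynamical mean-field theory with a second-order solver on finite Hubbard models \cite{CKP}. We know of no existence result for the fully self-consistent GW equations in the continuum. The present work provides one for Coulomb systems.

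Our starting point is the analysis of the random phase approximation (RPA) in coupled cluster theory by Flad and Flad-Harutyunyan \cite{FF}. They read two-point functions as kernels of pseudo-differential operators, which reduces the control of nonlinear ring terms to the counting of orders. We carry this idea over to the GW equations, where it yields the a priori bounds and the local compactness needed for a fixed point theorem.

\subsection{The self-consistent GW model}

We use atomic units and a spin-restricted model with $q\geq1$ spin states, so $q=2$ for electrons. The space $\Omega$ is $\R^3$ or a flat three-dimensional torus. A Fourier multiplier and its symbol are denoted by the same letter. Thus $T=|\kk|^2/2$, and the Coulomb interaction is $v=4\pi/|\kk|^2$, with kernel $v(\x-\y)$. On the torus the mode $\kk=0$ is omitted from $v$.

A Green's function is specified by two measures $A_\pm$ on $[0,\infty)$, for particles and holes. Their values are real nonnegative operators on $L^2(\Omega)$, and $A_+([0,\infty))+A_-([0,\infty))=1$. We put
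\begin{equation}
 G(z)=\int\frac{A_+(d\varepsilon)}{z-\varepsilon}+\int\frac{A_-(d\varepsilon)}{z+\varepsilon},
 \qquad G_\pm(\tau)=\int e^{-\tau\varepsilon}A_\pm(d\varepsilon).
 \label{green}
\end{equation}
Energies are counted from the chemical potential $\mu$. Both measures may charge $\varepsilon=0$, which describes a partly filled Fermi level. The density matrix is $\gamma=G_-(0)$, and the density is $\rho(\x)=q\gamma(\x,\x)$.

Let $\odot$ denote the pointwise product of kernels. The polarization $\Pi$, the screened interaction $W$ and the correlation self-energy $\Sigma=\Sigma_++\Sigma_-$ are given, for $\tau,\nu>0$, by
\begin{gather}
 q\,G_+(\tau)\odot G_-(\tau)=\int e^{-\tau\lambda}B(d\lambda),
 \qquad \Pi(\nu)=\int\frac{2\lambda}{\lambda^2+\nu^2}B(d\lambda),
 \label{bubble}\\
 W(\nu)=v^{1/2}\bigl(1+v^{1/2}\Pi(\nu)v^{1/2}\bigr)^{-1}v^{1/2}
 =v-\int_{(0,\infty)}\frac{2\lambda}{\lambda^2+\nu^2}D(d\lambda),
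 \label{screening}\\
 G_\pm(\tau)\odot\Theta(\tau)=\int e^{-\tau\varepsilon}S_\pm(d\varepsilon),
 \qquad \Sigma_\pm(z)=\int\frac{S_\pm(d\varepsilon)}{z\mp\varepsilon},
 \label{selfenergy}
\end{gather}
where $\Theta(\tau)=\int_{(0,\infty)} e^{-\tau\lambda}D(d\lambda)$. These identities define the measures $B$, $D$ and $S_\pm$, whose existence is shown in Section \ref{sec:terms}. They express the usual Fourier transforms between imaginary time and imaginary frequency. The system is closed by Dyson's equation
\begin{equation}
 G(z)=\bigl(z+\mu-T-V-V_H+K-\Sigma(z)\bigr)^{-1},\qquad z\notin\R,
 \label{dyson}
\end{equation}
with external potential $V$, Hartree potential $V_H$ and exchange operator $K=\gamma\odot v$.

We consider three cases. In each of them, an operator is called \emph{invariant} if it commutes with the stated symmetries.
\begin{itemize}
\item[(P)] \emph{Periodic cell.} $\Omega$ is a torus, $V\in L^2(\Omega)$ is real, and $V_H=v\rho$. This includes any arrangement of point nuclei. The symmetries are any chosen group of isometries preserving $V$. The particle number is $\int\rho$, with prescribed value $N>0$.
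\item[(G)] \emph{Electron gas.} $\Omega=\R^3$ and $V=V_H=0$. The symmetries are all Euclidean motions, so invariant operators are radial multipliers. The particle number, taken per unit volume, is the constant $\rho$, with prescribed value $N>0$.
\item[(A)] \emph{Atom.} $\Omega=\R^3$, $V=-Z/|\x|$ and $V_H=v\rho$. The symmetries are the rotations. The particle number is $\int\rho$, with prescribed value $0<N\leq Z$.
\end{itemize}

\subsection{The iteration scheme and the orders of its terms}

An iteration step inserts a Green's function into (\ref{bubble})--(\ref{selfenergy}) and obtains a new one from (\ref{dyson}). In the analogous iteration of \cite{FF}, the pair-amplitudes are kernels of order $-4$, and the parametrix of the elliptic part restores this order after every step. That statement concerns finitely many steps, and convergence is assumed. An existence proof needs a class that is reproduced with the same constants.

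For this purpose we replace symbol expansions by operator inequalities. With an energy scale $\Lambda\geq2$, let
\begin{equation}
 L=T+\Lambda,\qquad a_\Lambda=\Lambda^2L^{-2}.
\end{equation}
On $\R^3$, the kernel of $a_\Lambda$ is a multiple of $e^{-\sqrt{2\Lambda}|\x-\y|}$, the model of a cusp. Suppose that $\gamma\leq Ma_\Lambda$. Then $\Pi$ has order $0$, and the full sum of rings $v-W$ has order $-4$. It follows that $\Sigma_+$ has order $0$ and $\Sigma_-$ has order $-3$. At frequencies above $\Lambda$, both are $O(\Lambda^{1/4})$, which is small compared with $\Lambda$. Dyson's equation then returns the bound $\gamma\leq M_0a_\Lambda$ with an absolute constant $M_0$. Thus $\Lambda^{-1}$ plays the role of a small coupling constant.

Several further ingredients have precedents. That GW preserves positivity of spectral measures is known in physics, cf.~\cite{SPUL}. A fixed point theorem on a set of spectral measures is used in \cite{CKP}. The block operator of Section \ref{sec:binding} is familiar from computations, cf.~\cite{BB}. Radial symmetry as a source of compactness goes back to \cite{Strauss}, and the use of Coulomb bound states to exclude a loss of charge to \cite{LS,Lions}.

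\section{Existence and regularity of GW solutions}

The results can be stated without the machinery of the later sections.

\begin{theorem}\label{main}
In each of the cases (P), (G) and (A) there are an invariant Green's function (\ref{green}) with particle number $N$ and a number $\mu\in\R$ that solve (\ref{bubble})--(\ref{dyson}). In case (A) one has $\mu\leq0$, and $\mu<0$ if $N<Z$. The solution satisfies $\gamma\leq C(1-\Delta)^{-2}$ and, for all $\omega>0$,
\[
 \int\frac{S_+(d\varepsilon)}{\omega+\varepsilon}\leq C\omega^{-1/2},
 \qquad
 \int\frac{S_-(d\varepsilon)}{\omega+\varepsilon}\leq C\omega^{-1/2}(1-\Delta)^{-3/2}.
\]
In particular, the density is bounded and continuous, and $\Sigma(z)$ is a bounded operator for $z\notin\R$.
\end{theorem}

\begin{corollary}\label{kinetic}
The solutions constructed in the proof have finite kinetic energy, per unit volume in case (G). More precisely, $\tr T\gamma T<\infty$ in cases (P) and (A), and $\gamma(\p)=O(|\p|^{-6})$ in case (G).
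\end{corollary}

\begin{remark}
We do not prove uniqueness, a spectral gap, or convergence of the iteration. Molecules and crystals are covered in periodic cells of any size. Isolated molecules in $\R^3$ and infinite crystals are not covered, because on $\R^3$ our compactness argument needs rotational symmetry. The orders are upper bounds and are not claimed to be sharp. For exact eigenfunctions, the eigenvalue asymptotics in \cite{Sobolev,FS} correspond to a density matrix of order $-8$ or lower.
\end{remark}

Sections \ref{sec:kernels} to \ref{sec:fixed} supply the ingredients of the proof, which is completed in Section \ref{sec:proof}. The corollary is proved in Section \ref{sec:kinetic}. Standard facts, labelled (F1)--(F6), are collected in the appendix.

\section{Kernel functions and pseudo-differential majorants}\label{sec:kernels}

Integrals and convolutions of symbols refer to the measure $(2\pi)^{-3}d\kk$ on $\R^3$, and to $|\Omega|^{-1}$ times the counting measure of the dual lattice on the torus. The Hilbert--Schmidt norm is $\|\cdot\|_2$. Constants $C$ may depend on $\Omega,q,V,N$. They do not depend on $M$ or $\Lambda$ unless this is stated.

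\subsection{Kernel products}

A multiplier $b$ is a \emph{majorant} of a quadratic form $Y$ on $C_c(\Omega)$ if $0\leq Y\leq b$.

\begin{proposition}\label{majorant}
If $Y$ has an integrable majorant $b$, then $Y$ has a continuous kernel bounded by $\int b$, with a modulus of continuity depending only on $b$. For forms with a common integrable majorant, weak convergence implies locally uniform convergence of the kernels.
\end{proposition}
\begin{proof}
Write $Y=b^{1/2}Y'b^{1/2}$ with $0\leq Y'\leq1$. Then $Y(\x,\y)=\langle e_\x,Y'e_\y\rangle$, where $e_\x=b^{1/2}\delta_\x$. These vectors have squared norm $\int b$ and depend uniformly continuously on $\x$. The last claim follows from the Arzel\`a--Ascoli theorem.
\end{proof}

Let $X$ be bounded and self-adjoint, and let $Y$ be a real, bounded, continuous, positive semidefinite kernel. For $u\in L^2$, the kernel $u(\x)Y(\x,\y)\overline{u(\y)}$ defines an operator $Y_u\geq0$ with trace $\int Y(\x,\x)|u|^2$. We define the kernel product by
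\begin{equation}
 \langle u,(X\odot Y)u\rangle=\tr XY_u .
\end{equation}
It is the pointwise product whenever $X$ has a kernel. It is additive in each factor, and monotone in each factor on nonnegative operators. The operator $1\odot Y$ is multiplication by $Y(\x,\x)$. One has $\zeta(X\odot Y)\zeta=(\zeta X\zeta)\odot Y$ for bounded real functions $\zeta$. For multipliers, $\odot$ is the convolution of symbols.

\begin{proposition}\label{productlimit}
Let $X_j\to X$ and $Y_j\to Y$ weakly, where the $X_j$ are uniformly bounded and the $Y_j$ have a common integrable majorant. Then $X_j\odot Y_j\to X\odot Y$ weakly. If all factors are radial multipliers on $\R^3$, the symbols of the products converge at every $\kk\neq0$.
\end{proposition}
\begin{proof}
By Proposition \ref{majorant}, $(Y_j)_u\to Y_u$ weakly and the traces converge. For nonnegative operators this implies convergence in trace norm \cite[Chapter 2]{Simon}, which proves the first claim.

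In the radial case, the mean of $X_j(\kk-\p)$ over the sphere $|\p|=p$ equals
\[
 \frac1{2|\kk|p}\int_{||\kk|-p|}^{|\kk|+p}X_j(t)\,t\,dt .
\]
These means are uniformly bounded and converge for every $p>0$. The symbols $Y_j$ converge weakly in $L^1$ and have an integrable bound. Hence the integrals of the means against $Y_j$ converge.
\end{proof}

\subsection{Orders of kernel products}

For $\kappa>0$ put
\[
 c_\kappa=\frac{4\pi}{|\kk|^2}-\frac{4\pi}{|\kk|^2+\kappa^2}
 =\frac{4\pi\kappa^2}{|\kk|^2(|\kk|^2+\kappa^2)},
\]
with $c_\kappa(0)=0$ on the torus. This symbol of order $-4$ will majorize the sum of rings.

\begin{proposition}\label{orders}
One has
\begin{equation}
 \int a_\Lambda\leq C\Lambda^{3/2},\qquad \int c_\kappa\leq C\kappa,\qquad
 a_\Lambda*c_\kappa\leq C\kappa(\Lambda/L)^{3/2}.
 \label{convolution}
\end{equation}
If $X$ is real and $0\leq X\leq a_\Lambda$, the kernel $X(\x,\y)v(\x-\y)$ defines a bounded operator $X\odot v$, and
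\begin{equation}
 0\leq X\odot v-X\odot c_\kappa\leq C\Lambda^{3/2}\kappa^{-2},
 \qquad X\odot v\leq C\Lambda^{1/2}.
 \label{exchange}
\end{equation}
Moreover, $X\odot Y\leq X\odot v$ for every kernel $Y\leq v$ of the above type.
\end{proposition}
\begin{proof}
The first two bounds follow by scaling, and on the torus by comparing sums with integrals. Consider $(a_\Lambda*c_\kappa)(\p)$. For $|\p|^2\leq\Lambda$, use $a_\Lambda\leq1$. For $|\p|^2>\Lambda$, the region $|\kk|\leq|\p|/2$ contributes at most $C\Lambda^2|\p|^{-4}\int c_\kappa$. In the complementary region $c_\kappa(\kk)\leq2\pi\kappa|\kk|^{-3}$, so its contribution is at most $C\kappa|\p|^{-3}\int a_\Lambda$. This proves (\ref{convolution}).

For $\kappa'>\kappa$ we have $0\leq c_{\kappa'}-c_\kappa\leq4\pi\kappa^{-2}$, hence
\[
 0\leq X\odot(c_{\kappa'}-c_\kappa)\leq4\pi\kappa^{-2}\int a_\Lambda .
\]
The kernel of $c_{\kappa'}$ tends to that of $v$ in $L^1_{\rm loc}$ as $\kappa'\to\infty$. This gives the first part of (\ref{exchange}), and $\kappa=\Lambda^{1/2}$ gives the second. For the last claim, take $u\in C_c$ and pair the Mercer expansion of $X_u$ with the nonnegative form $v-Y$.
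\end{proof}

\section{Orders of the GW interaction terms}\label{sec:terms}

Let $M\geq1$. A pair of real, invariant, nonnegative operator-valued measures $(A_+,A_-)$ on $[0,\infty)$ is called \emph{admissible} if $A_\pm([0,\infty))\leq1$, if $\gamma\leq Ma_\Lambda$, and if its particle number is at most $N$. The two total masses need not add up to $1$. For such a pair
\begin{equation}
 \rho\leq r:=qM\int a_\Lambda\leq CM\Lambda^{3/2},\quad
 0\leq K\leq CM\Lambda^{1/2},\quad \|V_H\|_\infty\leq CM^{1/3}\Lambda^{1/2}.
 \label{static}
\end{equation}
For the last bound, split the Coulomb integral at distance $r^{-1/3}$ and use $\int\rho\leq N$.

\begin{lemma}\label{rings}
For an admissible pair, the measures $B$ and $D$ exist and are nonnegative. One has
\begin{gather}
 B([0,\infty))\leq\rho,\qquad \Pi(\nu)\leq\rho/\nu,\qquad \int\lambda^{-1}D(d\lambda)\leq v/2,
 \label{ringbounds}\\
 0\leq v-W(\nu)\leq c_{\kappa(\nu)},\qquad \kappa(\nu)=(4\pi r/\nu)^{1/2}.
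 \label{ringorder}
\end{gather}
The form $Q(\omega)=\int(\omega+\lambda)^{-1}D(d\lambda)$ has a majorant $b_\omega$, independent of the pair, with
\begin{equation}
 \int b_\omega\leq C(r/\omega)^{1/2},\qquad
 a_\Lambda*b_\omega\leq C(r/\omega)^{1/2}(\Lambda/L)^{3/2}.
 \label{Qorder}
\end{equation}
\end{lemma}
\begin{proof}
The operators $(-\partial_\tau)^jG_\pm(\tau)$ are nonnegative, and those for the holes are bounded by multiples of $\gamma$. By the Leibniz rule, $G_+\odot G_-$ is completely monotone, so (F1) gives $B$. Its mass is at most $q\,1\odot\gamma=\rho$. The bound on $\Pi$ follows from $2\lambda/(\lambda^2+\nu^2)\leq1/\nu$.

Put $\widetilde\Pi(s)=v^{1/2}\Pi(\sqrt s)v^{1/2}$. This operator is bounded in case (P). It is also bounded in case (A), since $v^{1/2}$ maps $L^2$ to $L^6$ and $\rho\in L^{3/2}$. In case (G) the following argument is applied to the symbol at each $\kk\neq0$.

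The function $\widetilde\Pi$ is holomorphic off $(-\infty,0]$. For $\Im s>0$, its numerical range lies in the sector with arguments in $[-\arg s,0]$, which has positive distance from $-1$. Therefore $F=1-(1+\widetilde\Pi)^{-1}$ is holomorphic off $(-\infty,0]$ as well, and
\[
 \Im F=(1+\widetilde\Pi^*)^{-1}\,\Im\widetilde\Pi\,(1+\widetilde\Pi)^{-1}\leq0
 \qquad(\Im s>0).
\]
On the positive axis $0\leq F\leq1$, and $F\to0$ at infinity. Since $v-W=v^{1/2}Fv^{1/2}$, fact (F2) gives $D$. The limit $\nu\downarrow0$ yields the last bound in (\ref{ringbounds}). The inequality $\widetilde\Pi(\nu^2)\leq(r/\nu)v$ and the operator monotonicity of $t/(1+t)$ give (\ref{ringorder}).

Finally, an elementary integration shows that
\begin{equation}
 Q(\omega)=\frac1\pi\int_0^\infty\frac{\omega}{\omega^2+\nu^2}\bigl(v-W(\nu)\bigr)\,d\nu .
 \label{Qformula}
\end{equation}
Define $b_\omega$ by replacing $v-W(\nu)$ with $c_{\kappa(\nu)}$ in this formula. Then (\ref{Qorder}) follows from (\ref{convolution}).
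\end{proof}

Because $e^{-\tau\lambda}\leq(1+\tau\lambda)^{-1}$, we obtain
\begin{equation}
 0\leq\Theta(\tau)\leq\tau^{-1}b_{1/\tau},\qquad \Theta(\tau;\x,\x)\leq C(r/\tau)^{1/2}.
 \label{Thetabound}
\end{equation}
Thus the kernel product in (\ref{selfenergy}) is well defined.

\begin{lemma}\label{sigmaorders}
For an admissible pair, the measures $S_\pm$ exist, are nonnegative, and satisfy
\begin{equation}
 \int\frac{S_\pm(d\varepsilon)}{\omega+\varepsilon}\leq C(r/\omega)^{1/2},\qquad
 \int\frac{S_-(d\varepsilon)}{\omega+\varepsilon}\leq CM(r/\omega)^{1/2}(\Lambda/L)^{3/2}.
 \label{Sorder}
\end{equation}
If also $A_+([0,\eta))\leq Ma_\Lambda$ for some $\eta>0$, then
\begin{equation}
 \sigma:=\int\varepsilon^{-1}S_+(d\varepsilon)\leq\tfrac12A_+([0,\eta))\odot v+Q(\eta;\x,\x).
 \label{coulombhole}
\end{equation}
\end{lemma}
\begin{proof}
Existence follows from the Leibniz rule and (F1), as for $B$. We have
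\[
 \int\frac{S_\pm(d\varepsilon)}{\omega+\varepsilon}
 =\int_0^\infty e^{-\omega\tau}G_\pm(\tau)\odot\Theta(\tau)\,d\tau
 \leq G_\pm(0)\odot Q(\omega).
\]
Now use $G_\pm(0)\leq1$, $G_-(0)\leq Ma_\Lambda$ and (\ref{Qorder}). For (\ref{coulombhole}), insert $G_+(\tau)\leq A_+([0,\eta))+e^{-\eta\tau}$ into the middle expression, use $Q(\omega)\leq v/2$, and let $\omega\downarrow0$.
\end{proof}

Let $\zeta_R$ be the indicator function of $\{|\x|>R\}$. In the next lemma the constants may depend on $M$ and $\Lambda$.

\begin{lemma}\label{finite}
In cases (P) and (A) put $m(\x)=\int v(\x-\y)^2\rho(\y)\,d\y$. Then $m\leq C$, $\Theta(\tau;\x,\x)\leq m(\x)$ and $S_\pm([0,\infty))\leq m$. For every indicator function $\zeta$,
\begin{equation}
 \|\zeta K\|_2^2+\tr\zeta S_-([0,\infty))\zeta\leq2\int\zeta\rho m .
 \label{holetrace}
\end{equation}
In case (A), the functions $\rho$, $m$ and $V_H$ tend to zero at infinity, and $\|\zeta_RK\|+\|\zeta_R\Sigma(z)\|\to0$ as $R\to\infty$ for each $z\notin\R$. These limits are uniform over admissible pairs.
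\end{lemma}
\begin{proof}
The function $m$ is bounded because $\rho$ is bounded in $L^1\cap L^\infty$. Integrating $v-W(\nu)\leq v\Pi(\nu)v$ against $d\nu/\pi$ gives $D((0,\infty))\leq v\rho v$. The kernel of $v\rho v$ is continuous and has diagonal $m$. This proves the bounds on $\Theta$ and $S_\pm$. Inequality (\ref{holetrace}) follows from $|\gamma(\x,\y)|^2\leq\rho(\x)\rho(\y)$ and from integrating the diagonal of $G_-(\tau)\odot\Theta(\tau)$.

In case (A) the densities are radial and equicontinuous. If $\rho(\x)\geq\eta$, then $\rho\geq\eta/2$ on a spherical shell of radius $|\x|$ whose thickness depends only on $\eta$. Since $\int\rho\leq N$, this bounds $|\x|$ in terms of $\eta$. So $\rho$ decays uniformly. Splitting the integrals for $m$ and $V_H$ at a large fixed distance shows the same for them. The claim for $K$ follows from (\ref{holetrace}). By (F5),
\[
 \|\zeta_R\Sigma_\pm(z)\|^2\leq|\Im z|^{-2}\|\zeta_Rm\|_\infty\|m\|_\infty .\qedhere
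\]
\end{proof}

We say that admissible pairs \emph{converge} if the operators $G_\pm(\tau)$ converge weakly for every $\tau\geq0$.

\begin{lemma}\label{continuity}
Let admissible pairs, indexed by $j$, converge to an admissible pair. Then $V_{H,j}\to V_H$ uniformly. Moreover, $K_j\to K$ and $\Sigma_j(z)\to\Sigma(z)$ weakly for $z\notin\R$. In case (G) these two limits are strong.
\end{lemma}
\begin{proof}
By Proposition \ref{majorant} and Lemma \ref{finite}, $\rho_j\to\rho$ uniformly. Together with the bound on the particle number, this gives the claim for $V_H$. The claim for $K$ follows from Proposition \ref{productlimit} and (\ref{exchange}). Proposition \ref{productlimit} and (F1) also give $\Pi_j(\nu)\to\Pi(\nu)$ weakly.

Weak convergence is not enough for the inversion in (\ref{screening}), so we improve it in each case. In case (P), $v^{1/2}$ is compact, hence $\widetilde\Pi_j\to\widetilde\Pi$ in norm. In case (A), $(1-\zeta_R)v^{1/2}$ is compact by Rellich's theorem, while
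\[
 \|\Pi_j(\nu)^{1/2}\zeta_Rv^{1/2}\|^2\leq C\nu^{-1}\|\zeta_R\rho_j\|_{L^{3/2}}
\]
tends to zero as $R\to\infty$, uniformly in $j$. Again $\widetilde\Pi_j\to\widetilde\Pi$ in norm. In case (G), the second part of Proposition \ref{productlimit} and (F1) show that the symbols of $\Pi_j(\nu)$ converge at every $\kk\neq0$.

In all cases, therefore, $v-W_j(\nu)$ converges weakly to $v-W(\nu)$. By (\ref{Qformula}) and dominated convergence, $Q_j(\omega)\to Q(\omega)$ weakly. The functions $(1+\lambda)/(\omega+\lambda)$ span a dense subspace of $C([0,\infty])$. Approximating $(1+\lambda)e^{-\tau\lambda}$ by them gives $\Theta_j(\tau)\to\Theta(\tau)$ weakly.

Proposition \ref{productlimit} now applies to $G_{j,\pm}(\tau)\odot\Theta_j(\tau)$. By (\ref{Thetabound}) we may integrate against $e^{-\omega\tau}d\tau$, so $\Sigma_{j,\pm}(\mp\omega)$ converges for every $\omega>0$. Vitali's theorem extends this to all nonreal $z$. In case (G) the argument applies to the symbols at each $\kk\neq0$, which gives strong convergence.
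\end{proof}

\section{Application of the order estimates to the GW equations}\label{sec:fixed}

\subsection{Reproduction of the order by Dyson's equation}

In case (A), fix a smooth radial function $0\leq\chi_1\leq1$ of compact support that equals $1$ on the unit ball. Put $\chi_n(\x)=\chi_1(\x/n)$ and $\chi_\infty=1$. In the other cases, put $\chi_n=1$ for all $n$. The product rule gives
\begin{equation}
 \chi_nL^{-s}\chi_n\leq C_0L^{-s},\qquad s=1,2,
 \label{cutoff}
\end{equation}
with $C_0\geq1$ independent of $n$ and $\Lambda$.

Given an admissible pair, one of these cut-offs $\chi$ and a number $\mu\leq\Lambda$, we set
\begin{equation}
 U=\chi(V+V_H-K)\chi,\quad \mathcal U(z)=U+\chi\Sigma(z)\chi,\quad
 \mathcal G(z)=\bigl(z+\mu-T-\mathcal U(z)\bigr)^{-1}.
 \label{output}
\end{equation}
The operator $T+U$ is self-adjoint on $H^2$, and $\Im\Sigma(z)\leq0$ for $\Im z>0$. Hence the inverse exists, $\|\mathcal G(z)\|\leq|\Im z|^{-1}$, and $\Im\mathcal G(z)\leq0$ for $\Im z>0$. Also $i\omega\mathcal G(i\omega)\to1$ strongly as $\omega\to\infty$. By (F3),
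\[
 \mathcal G(z)=\int_\R\frac{A(d\varepsilon)}{z-\varepsilon}
\]
for a real invariant measure $A\geq0$ with $A(\R)=1$. We call $A$ the \emph{output}.

Since $V\in L^2+L^\infty$, we have $\|VL^{-1}\|\leq C\Lambda^{-1/4}$. Together with (\ref{static}), (\ref{Sorder}) and (\ref{cutoff}), this gives
\begin{equation}
 \|UL^{-1}\|\leq\delta,\quad
 \int\frac{\chi S_\pm(d\varepsilon)\chi}{\Lambda+\varepsilon}\leq\delta\Lambda,\quad
 \int\frac{\chi S_-(d\varepsilon)\chi}{\omega+\varepsilon}\leq\delta\Lambda^{5/2}\omega^{-1/2}L^{-1},
 \label{small}
\end{equation}
where $\delta=CM^{3/2}\Lambda^{-1/4}$. The next lemma is the central estimate.

\begin{lemma}\label{reproduction}
There are absolute constants $\delta_0>0$ and $M_0,C_1\geq1$ with the following property. If $\delta\leq\delta_0$, then $\|L\mathcal G(i\omega)\|\leq6$ for $|\omega|\geq\Lambda$, and the output satisfies
\begin{equation}
 A((-\infty,\Lambda])\leq M_0a_\Lambda .
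 \label{orderfour}
\end{equation}
For unit vectors $u\in H^2$ and $t\geq\max\{\Lambda,|\mu|\}$, it also satisfies
\begin{equation}
 \bigl\langle u,A(\{|\varepsilon+\mu|\geq t/2\})u\bigr\rangle
 \leq\frac5t\bigl(\|Tu\|+C_1\delta\|Lu\|\bigr).
 \label{location}
\end{equation}
\end{lemma}
\begin{proof}
Only $T\geq0$, $\mu\leq\Lambda$ and (\ref{small}) are used. We divide all energies by $\Lambda$, so that $\Lambda=1$, and absorb $\chi$ into $S_\pm$. All constants in this proof are absolute.

Let $\mathcal G^0(z)=(z+\mu-T)^{-1}$. Let $\mathcal G^+$ be defined like $\mathcal G$, but with $\Sigma_-$ omitted, and let $A^+$ be its spectral measure.

For $|\omega|\geq1$ and $s\geq0$ we have $|i\omega+\mu-s|\geq(s+|\omega|)/3$. At $z=i\omega$, this gives $\|L\mathcal G^0\|\leq3$ and $\|L^{1/2}\mathcal G^0\|\leq3|\omega|^{-1/2}$. By (\ref{small}) and (F5), $\|\mathcal UL^{-1}\|\leq4\delta$. For $\delta\leq1/24$, the Neumann series yields $\|L\mathcal G\|\leq6$. The identity
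\[
 L\mathcal GL^{-1/2}=\bigl(1+L\mathcal G\,\mathcal UL^{-1}\bigr)L^{1/2}\mathcal G^0
\]
then gives $\|L\mathcal GL^{-1/2}\|\leq C|\omega|^{-1/2}$. The same bounds hold for $\mathcal G^+$.

The last inequality in (\ref{small}) gives $\|L^{1/2}\Sigma_-(i\omega)L^{1/2}\|\leq C\delta|\omega|^{-1/2}$. Since $\mathcal G-\mathcal G^+=\mathcal G^+\Sigma_-\mathcal G$ and $\mathcal G(z)^*=\mathcal G(\bar z)$, we conclude that
\begin{equation}
 \|L(\mathcal G-\mathcal G^+)(i\omega)L\|\leq C\delta|\omega|^{-3/2},\qquad|\omega|\geq1 .
 \label{summable}
\end{equation}
The Fermi function has the expansion
\[
 f(\varepsilon)=\frac1{1+e^\varepsilon}=\frac12+\sum_{l\ {\rm odd}}\frac1{i\pi l-\varepsilon},
\]
and its symmetric partial sums are uniformly bounded. By (\ref{summable}),
\begin{equation}
 \int f\,dA\leq\int f\,dA^++C\delta L^{-2}.
 \label{comparison}
\end{equation}

For $\Re z<-2$, the function $\Sigma_+$ is holomorphic with norm at most $\delta$, and $\|L\mathcal G^0\|\leq1$. Hence $\mathcal G^+$ is holomorphic there, and $\|L\mathcal G^+\|\leq2$. It follows that $A^+$ is supported in $[-2,\infty)$, where $f(\varepsilon)\leq C(\varepsilon+3)^{-2}$. Differentiating $\mathcal G^+$ at $z=-3$ gives
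\[
 \int\frac{A^+(d\varepsilon)}{(\varepsilon+3)^2}
 =\mathcal G^+(-3)\Bigl(1+\int\frac{S_+(d\varepsilon)}{(\varepsilon+3)^2}\Bigr)\mathcal G^+(-3)\leq8L^{-2}.
\]
With (\ref{comparison}) and $f\geq(1+e)^{-1}$ on $(-\infty,1]$, this proves (\ref{orderfour}).

For (\ref{location}), take $z=-\mu+it$. Then $|z\mp\varepsilon|\geq(1+\varepsilon)/3$ for $\varepsilon\geq0$, so $\|\mathcal U(z)L^{-1}\|\leq7\delta$. Pair the identity $it\mathcal G(z)u-u=\mathcal G(z)(T+\mathcal U(z))u$ with $u$ and take real parts. This gives
\[
 \int\frac{(\varepsilon+\mu)^2}{(\varepsilon+\mu)^2+t^2}\langle u,A(d\varepsilon)u\rangle
 \leq t^{-1}\|(T+\mathcal U(z))u\| .
\]
The integrand is at least $1/5$ where $|\varepsilon+\mu|\geq t/2$.
\end{proof}

We now fix $M=C_0M_0$. Then we fix $\Lambda$ so large that $\delta\leq\min\{\delta_0,1/(40C_1)\}$ and that, in cases (P) and (G), the density matrix $\frac12 1_{\{T\leq\Lambda/20\}}$ has particle number greater than $N$. From here on, constants may depend on $M$ and $\Lambda$.

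\begin{lemma}\label{outputlimit}
Let admissible pairs converge to an admissible pair, and let $\mu_j\to\mu$ with $\mu_j\leq\Lambda$. Let the cut-off be either fixed, or equal to $\chi_{n_j}$ with $n_j\to\infty$ and limit $\chi_\infty$. Then $\mathcal G_j(i\omega)\to\mathcal G(i\omega)$ strongly for $\omega\geq\Lambda$.
\end{lemma}
\begin{proof}
By the resolvent identity and $\|\mathcal G_j(i\omega)L\|\leq6$, it suffices to show that $L^{-1}(\mathcal U_j-\mathcal U)u\to0$ for $u\in H^2$. Lemma \ref{continuity} shows that $(\mathcal U_j-\mathcal U)u\to0$ weakly, and strongly in case (G). In case (P), $L^{-1}$ is compact. In case (A), $L^{-1}(1-\zeta_R)$ is compact, and $\|\zeta_R(\mathcal U_j-\mathcal U)\|$ is uniformly small for large $R$ by Lemma \ref{finite}.
\end{proof}

\subsection{Fixed points of a regularized iteration}

To obtain a continuous map we smear the Fermi level. Let $f_n:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,-1/n]$ and equal to $0$ on $[0,\infty)$. For a measure $A$ on $\R$, let $A^{[n]}_-$ and $A^{[n]}_+$ be the images of $f_nA$ and $(1-f_n)A$ under $\varepsilon\mapsto|\varepsilon|$. Let $\mathcal N_n(A)$ be the particle number of $\chi_nA_-^{[n]}\chi_n$.

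\begin{lemma}\label{regularized}
For every $n\geq1$ there are a measure $A_n$ and a number $\mu_n\leq\Lambda$ such that the pair
\begin{equation}
 \bigl((A_n)_+^{[n]},\ \chi_n(A_n)_-^{[n]}\chi_n\bigr)
 \label{regpair}
\end{equation}
is admissible and has output $A_n$, for the cut-off $\chi_n$ and the chemical potential $\mu_n$. In cases (P) and (G), the sequence $\mu_n$ is bounded and $\mathcal N_n(A_n)=N$. In case (A), $\mu_n\leq-1/n$, and $\mathcal N_n(A_n)=N$ whenever $\mu_n<-1/n$.
\end{lemma}
\begin{proof}
We first consider extreme values of $\mu$. By (\ref{location}) with $t=|\mu|$, the operator $A((-\infty,0])$ tends weakly to zero as $\mu\to-\infty$, uniformly over all outputs. By (\ref{orderfour}) and Proposition \ref{majorant}, its kernel tends to zero locally uniformly. Hence there is $\mu_*\leq-\Lambda$ such that every output with $\mu=\mu_*$ has $\mathcal N_n(A)<N$. In cases (P) and (G), $\mu_*$ does not depend on $n$.

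For $\mu=t=\Lambda$, estimate (\ref{location}) gives $\langle u,A((-\infty,-\Lambda/2))u\rangle\geq1/2$ for all unit vectors with $\|Tu\|\leq\Lambda/20$. In cases (P) and (G), every output with $\mu=\Lambda$ therefore has $\mathcal N_n(A)>N$. We put $I=[\mu_*,\Lambda]$ in these cases, and $I=[\mu_*,-1/n]$ in case (A).

Let $\mathcal K$ be the set of real invariant measures $A\geq0$ on $\R$ with $A(\R)=1$ and
\[
 A((-\infty,\Lambda))\leq M_0a_\Lambda,\qquad
 \langle u,A(\{|\varepsilon|>t\})u\rangle\leq10\|Lu\|/t
\]
for all unit vectors $u\in H^2$ and all $t\geq2|\mu_*|$. We use the topology of weak convergence of $\int\varphi\,dA$ for bounded continuous $\varphi$. The set $\mathcal K$ is convex and metrizable. It is compact by Prokhorov's theorem and a diagonal argument, since upper bounds on the measure of open sets pass to limits. By Lemma \ref{reproduction}, it contains every output with $\mu\in I$.

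For $(A,\mu)\in\mathcal K\times I$, put $\vartheta=N/\max\{N,\mathcal N_n(A)\}$. By (\ref{cutoff}), the pair $(A_+^{[n]},\vartheta\chi_nA_-^{[n]}\chi_n)$ is admissible. Let $A'$ be its output for $\chi_n$ and $\mu$. Let $\mu'$ be the point of $I$ nearest to $\mu+N-\mathcal N_n(A)$.

The function $\mathcal N_n$ is continuous on $\mathcal K$ by Proposition \ref{majorant}. A measure in the compact set $\mathcal K$ is determined by its transform at the points $i\omega$, $\omega\geq\Lambda$. Lemma \ref{outputlimit} therefore shows that $(A,\mu)\mapsto(A',\mu')$ is continuous. By the Schauder--Tychonoff theorem, it has a fixed point $(A_n,\mu_n)$.

If $\mu_n$ is interior to $I$, then $\mathcal N_n(A_n)=N$. The lower endpoint would require $\mathcal N_n(A_n)\geq N$, which has been excluded. The upper endpoint requires $\mathcal N_n(A_n)\leq N$, which is possible only in case (A). In every case $\vartheta=1$.
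\end{proof}

\subsection{Trace estimates and binding}\label{sec:binding}

In case (A) it remains to bound $\mu_n$ from below and to prevent charge from escaping. Put $\gamma_n=\int f_n\,dA_n$.

\begin{lemma}\label{traces}
In cases (P) and (A), $\tr T\gamma_nT\leq C$. In case (A) one also has
\begin{equation}
 \mu_n\geq-C,\qquad \tr\Bigl(\chi_n\int|\varepsilon|f_n\,dA_n\,\chi_n\Bigr)\leq C .
 \label{removal}
\end{equation}
If, in case (A), $\mu_n\leq-c<0$ along a subsequence, then $\tr\zeta_R\gamma_n\zeta_R\to0$ as $R\to\infty$, uniformly along that subsequence.
\end{lemma}
\begin{proof}
All interaction terms refer to the pair (\ref{regpair}), and we write $\chi=\chi_n$.

\emph{Step 1: two operator equations.} By Lemma \ref{finite} and (F4), $S_\pm(\cdot)=\beta_\pm^*1_{(\cdot)}(E_\pm)\beta_\pm$ with $E_\pm\geq0$ and bounded $\beta_\pm$. Consider the self-adjoint operator
\[
 H=\begin{pmatrix}T+U-\mu_n&\chi\beta_+^*&\chi\beta_-^*\\
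 \beta_+\chi&E_+&0\\ \beta_-\chi&0&-E_-\end{pmatrix}.
\]
By the Schur complement formula, $\mathcal G(z)$ is the upper left block of $(z-H)^{-1}$. Hence $A_n$ is the upper left block of the spectral measure of $H$.

For $t>1$, restrict $f_n(H)^{1/2}$ to the spectral subspace of $H$ for $[-t,-1/t]$. Denote its three components by $X,X_+,X_-$, and denote the restriction of $-H$ by $J$. The components have norm at most $1$. As $t\to\infty$, the operators $XX^*$ and $XJX^*$ increase to $\gamma_n$ and $\int|\varepsilon|f_n\,dA_n$. In particular, $\|\chi X\|_2^2\leq N$. Since $H$ commutes with $f_n(H)$,
\begin{gather}
 (T-\mu_n)X+XJ=-Y,\qquad Y=UX+\chi\beta_+^*X_++\chi\beta_-^*X_-,
 \label{sylvester1}\\
 E_+X_++X_+J=-\beta_+\chi X .
 \label{sylvester2}
\end{gather}
All bounds below are uniform in $n$ and $t$.

\emph{Step 2: the norm of $Y$.} For $0<\eta\leq1$ we have
\[
 (A_n)^{[n]}_+([0,\eta))\leq A_n((-\eta,\eta))\leq M_0a_\Lambda .
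\]
Thus (\ref{coulombhole}) applies, and $\eta=1$ gives $\|\sigma\|\leq C$. Consequently $\beta_+=E_+^{1/2}d$ with $d^*d=\sigma$. By (\ref{sylvester2}) and (F6),
\[
 \|E_+^{1/2}X_+\|_2\leq\|d\chi X\|_2\leq C .
\]
We write $\beta_+^*X_+=d^*E_+^{1/2}X_+$ and use (\ref{holetrace}) for $K$ and $\beta_-$. For every indicator function $\zeta$, this gives
\begin{equation}
 \|\zeta Y\|_2^2\leq C\int\zeta\rho\bigl(|V+V_H|^2+m\bigr)+C\|\zeta\sigma\zeta\| .
 \label{Ybound}
\end{equation}
Since $\rho$ is bounded in $L^1\cap L^\infty$, the choice $\zeta=1$ yields $\|Y\|_2\leq C$.

In case (P), move $\mu_nX$ to the right of (\ref{sylvester1}). Then (F6) gives $\|TX\|_2\leq C$. In case (A), apply (F6) with $E=T-\mu_n$ to obtain
\[
 \|TX\|_2+|\mu_n|\,\|X\|_2+\|XJ\|_2\leq C .
\]
If $\mu_n<-1/n$, then $N\leq q\tr\gamma_n\leq C\mu_n^{-2}$. Moreover, $\tr\chi XJX^*\chi\leq\|\chi X\|_2\|XJ\|_2\leq C$. This proves all claims except the last.

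\emph{Step 3: decay at infinity.} Let $\mu_n\leq-c$. Fix $0<\eta\leq1$, and let $\mathcal G^0=(i\eta+\mu_n-T)^{-1}$. Its norm is at most $1/c$, and its kernel decays exponentially, uniformly in $n$. Hence $(1-\zeta_{R/2})\mathcal G^0\zeta_R\to0$ as a map from $L^2$ to $L^2\cap L^\infty$. By Lemma \ref{finite}, $\|\mathcal U(i\eta)\zeta_{R/2}\|\to0$. It follows that $\|\mathcal U(i\eta)\mathcal G^0\zeta_R\|\to0$, uniformly in $n$.

Now use $\mathcal G=\mathcal G^0+\mathcal G\,\mathcal U\mathcal G^0$ and $A_n((-\eta,\eta))\leq-2\eta\,\Im\mathcal G(i\eta)$. They give
\[
 \limsup_{R\to\infty}\sup_n\|\zeta_RA_n((-\eta,\eta))\zeta_R\|\leq2\eta/c .
\]
Insert this into (\ref{coulombhole}), splitting $v$ by means of (\ref{exchange}). Since $Q(\eta;\x,\x)\leq m(\x)/\eta$, we find
\[
 \limsup_{R\to\infty}\sup_n\|\zeta_R\sigma\zeta_R\|\leq C(\kappa\eta/c+\kappa^{-2})
\]
for every $\kappa>0$. Letting $\eta\to0$ and then $\kappa\to\infty$ shows that the left side vanishes. By (\ref{Ybound}), $\|\zeta_RY\|_2\to0$ uniformly.

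Finally, the integral formula in (F6) gives
\[
 \|\zeta_{2R}X\|_2\leq\int_0^\infty e^{-cs}
 \Bigl(\|\zeta_RY\|_2+\|\zeta_{2R}e^{-sT}(1-\zeta_R)\|\,\|Y\|_2\Bigr)ds .
\]
By the Gaussian decay of the heat kernel, the right side tends to zero uniformly.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

By Lemmas \ref{regularized} and \ref{traces}, the sequence $\mu_n$ is bounded. Estimate (\ref{location}) then shows that the measures $\langle u,A_n(\cdot)u\rangle$ are tight. Along a subsequence, therefore, $\mu_n\to\mu$, $A_n\to A$ and $(A_n)^{[n]}_\pm\to A_\pm$, weakly against bounded continuous functions.

The total masses of $A_+$ and $A_-$ add up to $1$. The measure $(1-f_n)A_n$ is supported in $[-1/n,\infty)$, and $f_nA_n$ is supported in $(-\infty,0]$. Hence $A$ is the sum of $A_+$ and the reflection of $A_-$, so $\int(z-\varepsilon)^{-1}A(d\varepsilon)$ is the Green's function (\ref{green}). The bound $A((-\infty,\Lambda))\leq M_0a_\Lambda$ persists.

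The pairs (\ref{regpair}) converge to $(A_+,A_-)$. Their densities converge locally uniformly, so the limit has particle number $N'\leq N$ and is admissible. Lemma \ref{outputlimit} yields Dyson's equation (\ref{dyson}) at $z=i\omega$ for $\omega\geq\Lambda$. It holds for all nonreal $z$ by analytic continuation and by taking adjoints. The order bounds follow from Lemma \ref{sigmaorders}. In cases (P) and (G), local uniform convergence gives $N'=N$, and the proof is complete.

In case (A) we have $\mu\leq0$. If $\mu<0$, then $\mathcal N_n(A_n)=N$ for large $n$, and the last part of Lemma \ref{traces} gives $N'=N$.

Suppose that $\mu=0$. Take orthonormal functions $u_1,\dots,u_l\in C_c^\infty(\R^3)$, and take $n$ so large that $\chi_n=1$ on their supports. The first moment of $A_n$ is the upper left block of $H$. Moreover, $\varepsilon\geq-|\varepsilon|f_n(\varepsilon)-1/n$ for all real $\varepsilon$. By (\ref{removal}),
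\[
 \sum_{j=1}^l\langle u_j,(T+V+V_{H,n}-K_n-\mu_n)u_j\rangle\geq-C-l/n .
\]
We drop the term $-K_n\leq0$ and let $n\to\infty$. Newton's theorem gives $V_H\leq N'/|\x|$, and therefore
\[
 \sum_{j=1}^l\Bigl\langle u_j,\Bigl(T-\frac{Z-N'}{|\x|}\Bigr)u_j\Bigr\rangle\geq-C,
\]
with $C$ independent of the family.

If $N'<Z$, the operator on the left has the eigenvalues $-(Z-N')^2/(2j^2)$ with multiplicities $j^2$. Their sum is $-\infty$. Since $C_c^\infty$ is a form core, this is a contradiction. Hence $Z\leq N'\leq N\leq Z$. So $N'=N$ also when $\mu=0$, and this value of $\mu$ can occur only for $N=Z$. \qed

\section{Kinetic energy of GW solutions}\label{sec:kinetic}

We finish with the proof of Corollary \ref{kinetic}. In cases (P) and (A), it follows from Lemma \ref{traces} by weak lower semicontinuity.

In case (G) we work with symbols at a fixed momentum $\p$. The solution satisfies $A_+([0,1))\leq M_0a_\Lambda$, so $\sigma$ is bounded by (\ref{coulombhole}). We have $\Re\Sigma_+(z)\geq-\sigma$ for $\Re z\leq0$, $z\neq0$, and $\Re\Sigma_-(i\omega)\geq0$. Let $G^+$ be the right side of (\ref{dyson}) with $\Sigma_-$ omitted. For large $|\p|$ it follows that
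\[
 |G(i\omega;\p)|,\ |G^+(i\omega;\p)|\leq\bigl(\omega^2+|\p|^4/16\bigr)^{-1/2},
\]
and that $G^+(\cdot\,;\p)$ is holomorphic and bounded in the left half-plane. Thus neither spectral measure has an atom at $0$, and that of $G^+$ vanishes on the negative axis.

Since $\int_\R\Re(i\omega-\varepsilon)^{-1}d\omega=-\pi\operatorname{sgn}\varepsilon$, we obtain
\[
 \gamma(\p)=\frac1{2\pi}\int_\R\Re(G-G^+)(i\omega;\p)\,d\omega .
\]
Now $G-G^+=G^+\Sigma_-G$, and $|\Sigma_-(i\omega;\p)|\leq C|\omega|^{-1/2}|\p|^{-3}$ by (\ref{Sorder}). Therefore
\[
 \gamma(\p)\leq C|\p|^{-3}\int_0^\infty\frac{\omega^{-1/2}\,d\omega}{\omega^2+|\p|^4}\leq C|\p|^{-6}.
\]
This completes the proof. \qed

\appendix
\section{Operator-valued measures and operator equations}

Facts (F1)--(F3) are classical for scalar functions, cf.~\cite{SSV}. They extend to operators and quadratic forms by polarization, because the representing measures are unique.

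\begin{itemize}
\item[(F1)] A smooth function $F$ on $(0,\infty)$ with $(-\partial_\tau)^jF\geq0$ for all $j\geq0$ is the Laplace transform of a nonnegative measure on $[0,\infty)$. For measures of uniformly bounded mass, pointwise convergence of the transforms implies convergence of the integrals of continuous functions vanishing at infinity.

\item[(F2)] Let $F$ be holomorphic off $(-\infty,0]$, with $\Im F\leq0$ in the upper half-plane. Suppose that on $(0,\infty)$ it is nonnegative, bounded and tends to $0$ at infinity. Then $F(s)=\int_{(0,\infty)}(s+t)^{-1}\xi(dt)$ for a measure $\xi\geq0$.

\item[(F3)] Let $F$ be holomorphic in the upper half-plane, with $\Im F\leq0$ and $i\omega F(i\omega)\to1$ as $\omega\to\infty$. Then $F(z)=\int_\R(z-\varepsilon)^{-1}\xi(d\varepsilon)$ for a probability measure $\xi$.

\item[(F4)] By Naimark's dilation theorem, a nonnegative operator-valued measure $S$ on $[0,\infty)$ with bounded total mass has the form $\beta^*1_{(\cdot)}(E)\beta$. Here $E\geq0$ is self-adjoint on an auxiliary Hilbert space, and $\beta$ is bounded.

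\item[(F5)] For a nonnegative operator-valued measure $S$, the Cauchy--Schwarz inequality reads
\[
 \Bigl|\Bigl\langle u,\int\varphi\,dS\,u'\Bigr\rangle\Bigr|^2
 \leq\Bigl\langle u,\int|\varphi|\,dS\,u\Bigr\rangle\Bigl\langle u',\int|\varphi|\,dS\,u'\Bigr\rangle .
\]

\item[(F6)] Let $E\geq0$ be self-adjoint, and let $J$ be bounded with $J\geq c>0$. Suppose that a bounded operator $X$ maps into the domain of $E$ and that $EX+XJ=-Y$. Differentiation of $e^{-sE}Xe^{-sJ}$ gives
\[
 X=-\int_0^\infty e^{-sE}Ye^{-sJ}\,ds .
\]
Left multiplication by $E$ and right multiplication by $J$ are commuting nonnegative operators on the Hilbert--Schmidt class. If $Y$ belongs to this class, the spectral theorem therefore gives $\|EX\|_2\leq\|Y\|_2$ and $\|XJ\|_2\leq\|Y\|_2$. If in addition $Y=E^{1/2}Y'$, it gives $\|E^{1/2}X\|_2\leq\|Y'\|_2$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Baym} G.~Baym, Self-consistent approximations in many-body systems, Phys. Rev. 127 (1962) 1391.

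\bibitem{BB} S.~J.~Bintrim and T.~C.~Berkelbach, Full-frequency GW without frequency, J. Chem. Phys. 154 (2021) 041101.

\bibitem{CGS} E.~Canc\`es, D.~Gontier and G.~Stoltz, A mathematical analysis of the GW$^0$ method for computing electronic excited energies of molecules, Rev. Math. Phys. 28 (2016) 1650008.

\bibitem{CKP} E.~Canc\`es, A.~Kirsch and S.~Perrin-Roussel, A mathematical analysis of IPT-DMFT, arXiv:2406.03384.

\bibitem{FF} H.-J.~Flad and G.~Flad-Harutyunyan, Singular analysis of RPA diagrams in coupled cluster theory, arXiv:1801.07573.

\bibitem{FS} S.~Fournais and A.~V.~Sobolev, Eigenvalue asymptotics for the one-particle density matrix and one-particle kinetic energy density operator, arXiv:2608.09570.

\bibitem{Hedin} L.~Hedin, New method for calculating the one-particle Green's function with application to the electron-gas problem, Phys. Rev. 139 (1965) A796.

\bibitem{HvB} B.~Holm and U.~von Barth, Fully self-consistent GW self-energy of the electron gas, Phys. Rev. B 57 (1998) 2108.

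\bibitem{KSK} A.~Kutepov, S.~Y.~Savrasov and G.~Kotliar, Ground-state properties of simple elements from GW calculations, Phys. Rev. B 80 (2009) 041103.

\bibitem{LS} E.~H.~Lieb and B.~Simon, The Hartree--Fock theory for Coulomb systems, Commun. Math. Phys. 53 (1977) 185.

\bibitem{Lions} P.-L.~Lions, Solutions of Hartree--Fock equations for Coulomb systems, Commun. Math. Phys. 109 (1987) 33.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., AMS, 2005.

\bibitem{Sobolev} A.~V.~Sobolev, Eigenvalue asymptotics for the one-particle density matrix, arXiv:2103.11896.

\bibitem{SDL} A.~Stan, N.~E.~Dahlen and R.~van Leeuwen, Fully self-consistent GW calculations for atoms and molecules, Europhys. Lett. 76 (2006) 298.

\bibitem{SPUL} G.~Stefanucci, Y.~Pavlyukh, A.-M.~Uimonen and R.~van Leeuwen, Diagrammatic expansion for positive spectral functions beyond GW: Application to vertex corrections in the electron gas, Phys. Rev. B 90 (2014) 115134.

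\bibitem{Strauss} W.~A.~Strauss, Existence of solitary waves in higher dimensions, Commun. Math. Phys. 55 (1977) 149.

\end{thebibliography}
\end{document}
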